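\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{3mm}{3mm}{\itshape}{}{\scshape}{. ---}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\fr}{\mathrm{Frac}}

\begin{document}

\title[Rational numbers determined by large sets]{A short proof that large sets of integers determine many rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \subset [1,X]$ and $B \subset [1,Y]$ be sets of integers with at least $\alpha X$ and $\beta Y$ elements. Cilleruelo, Ramana and Ramar\'e proved, by a bootstrapping argument, that the quotients $a/b$ with $a \in A$ and $b \in B$ take $\gg_{\epsilon} (\alpha\beta)^{1+\epsilon}XY$ distinct values. We give a direct proof that uses only a convergent Euler product and the inequalities of H\"older and Cauchy--Schwarz. It involves no iteration, no truncation and no division into cases, and it applies unchanged to arbitrary subsets of $A \times B$.
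\end{abstract}

\maketitle

\section{Introduction}

A positive proportion of the integer points $(a,b)$ in $[1,X] \times [1,Y]$ have coprime co-ordinates, and so these points determine $\gg XY$ rational numbers $a/b$. Suppose now that $a$ and $b$ are confined to sets $A$ and $B$ of which we know only the sizes. There may then be no coprime pair at all. Cilleruelo, Ramana and Ramar\'e \cite[Theorem 1.1]{crr} showed that the set $A/B = \{a/b : a \in A,\ b \in B\}$ is large nonetheless. The object of this note is a simpler proof of their theorem, which reads as follows.

\begin{theorem}\label{main}
To every $\epsilon > 0$ there corresponds a real number $c(\epsilon) > 0$ with the following property. If $X, Y \geq 1$ and $0 < \alpha, \beta \leq 1$, and if $A \subset [1,X]$ and $B \subset [1,Y]$ are sets of integers such that $|A| \geq \alpha X$ and $|B| \geq \beta Y$, then
\[
|A/B| \; \geq \; c(\epsilon)\,(\alpha\beta)^{1+\epsilon}XY .
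\]
\end{theorem}

The whole proof is contained in Section 2, and its idea is quickly described. As in \cite{crr}, let $\M(A,B,d)$ be the class of pairs in $A \times B$ whose greatest common divisor is $d$, and let $M$ be the size of the largest class. The pairs in one class have distinct quotients, so it suffices to bound $M$ from below. We have three trivial upper bounds for $|\M(A,B,d)|$, namely $M$ itself, the number of pairs in $A \times B$ with both co-ordinates divisible by $d$, and $XY/d^2$. We take a weighted geometric mean of the three and sum over $d$. The Cauchy--Schwarz inequality then separates $A$ from $B$, and it remains only to sum the function $\sum_{d \mid n} d^{-s}$, for a small $s > 0$, over each of these sets. This is easy because that function has bounded moments.

Several of the ingredients come from earlier work. The partition by greatest common divisors was used by Cilleruelo and Le \cite{cl}, who obtained $|A/A| \gg \alpha^4X^2$. The proof in \cite{crr} starts from the corresponding bound $M \gg (\alpha\beta)^2XY$ and lowers the exponent $2$ towards $1$ step by step. Each step \cite[Proposition 2.2]{crr} already uses the Cauchy--Schwarz inequality followed by H\"older's inequality and the moments of a divisor function, in order to discard a middle range of $d$. Cilleruelo \cite{cil} uses a similar induction for sets of fractions.

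We depart from \cite{crr} at two points. First, the factor we take out of the sum before applying the Cauchy--Schwarz inequality is a power of the unknown $M$. In \cite{crr} this factor comes from a bound for the number of pairs divisible by $d$, and it is to supply that bound that the iteration is needed. Second, the weight $d^{-s}$, inserted in the manner of Rankin's trick, replaces all cut-offs for $d$. The moment estimate we need is then a classical one, whose short proof requires neither Mertens' formula nor a bound for the divisor function.

Two papers of Shteinikov are also close to our subject. In \cite[Section 3]{sh1} he bounds from below, without iteration, the number of quotients arising from pairs with small greatest common divisor. He applies the Cauchy--Schwarz inequality and counts the solutions of $a_1/b_1 = a_2/b_2$ by means of the small divisors of $a_1$ and $b_2$. That step is akin to ours, but it rests on a cut-off and on pointwise divisor bounds, and its loss depends on the length of the interval rather than on the densities. In \cite{sh2} he refines the bound of Theorem \ref{main}. We know the latter paper only from its abstract, according to which it takes its approach and arguments from Cilleruelo, Ramana and Ramar\'e.

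The authors of \cite{crr} also consider the set $\fr(C)$ of quotients $a/b$ with $(a,b)$ in an arbitrary set $C$ of at least $\gamma XY$ integer points of $[1,X] \times [1,Y]$. They find that $|\fr(C)| \geq \frac18 \gamma^2XY$, and they point out that their bootstrapping depends on $C$ being a product. Our argument does not, and so it gives at no extra cost a statement containing both Theorem \ref{main} and, up to a factor $\gg_\epsilon \gamma^{\epsilon}$, the bound just quoted.

\begin{theorem}\label{general}
Let $A \subset [1,X]$ and $B \subset [1,Y]$ be sets of integers, and let $C \subset A \times B$ satisfy $|C| \geq \gamma XY$, where $0 < \gamma \leq 1$. Then for every $\epsilon > 0$ we have
\[
|\fr(C)| \; \geq \; c(\epsilon)\, \gamma^{\epsilon}\, \frac{|C|^2}{|A||B|} ,
\]
where $c(\epsilon) > 0$ depends only on $\epsilon$.
\end{theorem}

We verify this in Section 3, where we also recall why $\epsilon$ cannot be taken to be $0$ in either theorem. The application to S\'ark\"ozy's question on gaps in product sequences, given in \cite[Section 4]{crr}, uses only the statement of Theorem \ref{main}, and we do not repeat it.

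In what follows $X$ and $Y$ are real numbers $\geq 1$, the letters $d$, $k$ and $n$ stand for positive integers, and $p$ stands for a prime. For a set of integers $A$ we put $A_d = \{a \in A : d \mid a\}$.

\section{Proof of the Lower Bound}

We begin with the divisor sum that the argument will produce.

\begin{lemma}\label{div}
For each $s$ in $(0,1)$ there is a real number $K = K(s) \geq 1$ such that, for every $X \geq 1$ and every set of integers $A \subset [1,X]$,
\begin{equation}\label{e1}
\sum_{d \geq 1} \frac{|A_d|}{d^{s}} \; \leq \; |A|^{1-s}(KX)^{s} .
\end{equation}
\end{lemma}

{\sc Proof. ---} Put $w(n) = \sum_{d \mid n} d^{-s}$. The function $(1-x)^{-1/s}$ equals $1$ at $x=0$ and has a bounded derivative on $[0,2^{-s}]$. On this interval it is therefore at most $1+\lambda x$, for some $\lambda > 0$ depending only on $s$. Hence
\[
w(n)^{1/s} \; \leq \; \prod_{p \mid n} \Big(1-\frac{1}{p^{s}}\Big)^{-1/s}
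\; \leq \; \prod_{p \mid n} \Big(1+\frac{\lambda}{p^{s}}\Big)
\; = \sum_{\substack{k \mid n \\ k \text{ squarefree}}} \prod_{p \mid k} \frac{\lambda}{p^{s}} .
\]
Each $k$ has at most $X/k$ multiples in $[1,X]$, so that
\[
\sum_{n \leq X} w(n)^{1/s} \; \leq \; KX, \qquad \text{where} \quad K = \prod_{p} \Big(1+\frac{\lambda}{p^{1+s}}\Big) .
\]
The product converges because $s > 0$. By H\"older's inequality we now have
\[
\sum_{d \geq 1} \frac{|A_d|}{d^{s}} \; = \; \sum_{a \in A} w(a)
\; \leq \; |A|^{1-s} \Big(\sum_{n \leq X} w(n)^{1/s}\Big)^{s}
\; \leq \; |A|^{1-s}(KX)^{s} ,
\]
which is (\ref{e1}). \qed

\begin{proposition}\label{class}
Let $\epsilon > 0$, put $s = \epsilon/(2+\epsilon)$ and let $K = K(s)$. If $A \subset [1,X]$ and $B \subset [1,Y]$ are non-empty sets of integers, then
\begin{equation}\label{e2}
\max_{d \geq 1} |\M(A,B,d)| \; \geq \; \frac{(|A||B|)^{1+\epsilon}}{(KXY)^{\epsilon}} .
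\end{equation}
\end{proposition}

{\sc Proof. ---} Write $m_d = |\M(A,B,d)|$ and $M = \max_d m_d$. The class $\M(A,B,d)$ lies in $A_d \times B_d$, while $|A_d| \leq X/d$ and $|B_d| \leq Y/d$. Thus
\begin{equation}\label{e3}
m_d \leq M, \qquad m_d \leq |A_d||B_d|, \qquad m_d \leq \frac{XY}{d^2} .
\end{equation}
We raise these inequalities to the powers $\frac{1-s}{2}$, $\frac12$ and $\frac s2$, whose sum is $1$, and multiply them to get
\[
m_d \; \leq \; M^{\frac{1-s}{2}} (XY)^{\frac s2}
\Big(\frac{|A_d|}{d^{s}}\Big)^{\frac12} \Big(\frac{|B_d|}{d^{s}}\Big)^{\frac12} .
\]
On summing over $d$ and applying the Cauchy--Schwarz inequality and then Lemma \ref{div}, we find that
\[
\Big(\sum_{d} m_d\Big)^{2}
\leq \; M^{1-s}(XY)^{s} \Big(\sum_{d} \frac{|A_d|}{d^{s}}\Big) \Big(\sum_{d} \frac{|B_d|}{d^{s}}\Big)
\leq \; \big(M|A||B|\big)^{1-s} (KXY)^{2s} .
\]
Since $\frac{2}{1-s} = 2+\epsilon$ and $\frac{2s}{1-s} = \epsilon$, this is the same as
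\begin{equation}\label{e4}
\Big(\sum_{d} m_d\Big)^{2+\epsilon} \; \leq \; M\,|A||B|\,(KXY)^{\epsilon} .
\end{equation}
Every pair in $A \times B$ lies in exactly one class, so $\sum_d m_d = |A||B|$ and (\ref{e2}) follows. \qed

{\sc Proof of Theorem \ref{main}. ---} A pair $(a,b)$ in $\M(A,B,d)$ is recovered from $a/b$ by writing this fraction in lowest terms and multiplying its numerator and denominator by $d$. Hence $|A/B| \geq |\M(A,B,d)|$ for every $d$. As $|A||B| \geq \alpha\beta XY$, Proposition \ref{class} gives the theorem with $c(\epsilon) = K^{-\epsilon}$. \qed

\section{Subsets of a Product}

{\sc Proof of Theorem \ref{general}. ---} This time let $m_d$ be the number of pairs in $C$ with greatest common divisor $d$, and again put $M = \max_d m_d$. The three bounds (\ref{e3}) remain true, and nothing else about the $m_d$ was used in deriving (\ref{e4}). We now have $\sum_d m_d = |C|$ and $M \leq |\fr(C)|$. Therefore (\ref{e4}) yields
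\[
|\fr(C)| \; \geq \; \Big(\frac{|C|}{KXY}\Big)^{\epsilon} \frac{|C|^2}{|A||B|}
\; \geq \; K^{-\epsilon}\gamma^{\epsilon}\, \frac{|C|^2}{|A||B|} ,
\]
as required. \qed

Neither theorem holds with $\epsilon = 0$. To see this, let $X = Y$ be a product of $k$ distinct primes, let $A = B$ be the set of its positive divisors and take $C = A \times A$. Each of the $k$ primes occurs in an element of $A/A$ with exponent $-1$, $0$ or $1$, so that $|A/A| = 3^k = (3/4)^k|A|^2$, and $k$ may be as large as we please. This is the count behind \cite[Lemma 3.1]{crr}, which is used there to construct examples of fixed positive density for all large $X$.

\begin{thebibliography}{9}

\bibitem{cil}
J.~Cilleruelo,
\newblock A note on product sets of rationals,
\newblock {\em Int. J. Number Theory} 12 (2016), 1415--1420.

\bibitem{cl}
J.~Cilleruelo and T.H.~Le,
\newblock On a question of S\'ark\"ozy on gaps of product sequences,
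\newblock {\em Israel J. Math.} 179 (2010), 285--295.

\bibitem{crr}
J.~Cilleruelo, D.S.~Ramana and O.~Ramar\'e,
\newblock The number of rational numbers determined by large sets of integers,
\newblock {\em Bull. London Math. Soc.} 42 (2010), 517--526. Cited with the numbering of arXiv:0903.2714.

\bibitem{sh1}
Yu.N.~Shteinikov,
\newblock On the size of the quotient of two subsets of positive integers,
\newblock {\em Proc. Steklov Inst. Math.} 303 (2018), 259--267. Cited with the numbering of arXiv:1706.04101.

\bibitem{sh2}
Yu.N.~Shteinikov,
\newblock Quotients of dense subsets of integers and short distances between product elements,
\newblock {\em Math. Notes} 111 (2022), 132--138.

\end{thebibliography}

\end{document}
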